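\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{quest}[theorem]{Question}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\im}{im}

\title{Monodromy of rational curves of low degree on the quintic threefold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Harris showed in 1979 that monodromy permutes the $2875$ lines on a general quintic threefold in all possible ways. We solve the same problem for conics, for twisted cubics, and for all rational curves of degree at most $11$. This is the whole range in which the incidence scheme is irreducible. The monodromy group is a product of twelve full symmetric groups, one for the smooth curves of each degree and one for the six-nodal plane quintics.
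\end{abstract}
\maketitle

\section{Introduction}

When the data of an enumerative problem travel around a loop, its solutions are permuted. The resulting group is the Galois group of the problem, and it records whatever algebraic structure the set of solutions has. For the $27$ lines on a cubic surface it is the Weyl group of $E_6$. For the $2875$ lines on a quintic threefold, Harris \cite{Ha79} proved that it is the full symmetric group. Hashimoto and Kadets \cite{HK22} treated linear spaces on general complete intersections. They showed that the group contains the alternating group, except for cubic surfaces and intersections of two quadrics. See \cite{SY21} for a survey. Conics have been studied from this point of view on hypersurfaces with many automorphisms, such as Heisenberg invariant quartic surfaces \cite{Bo15,PT25} and the mirror quintic \cite{Wa12}.

Now let $X\subset\PP^4$ be a general quintic threefold over $\CC$, and let $\Gamma_d$ be the set of smooth rational curves of degree $d$ on $X$. Clemens \cite{Cl87} conjectured that $\Gamma_d$ is finite and that these curves are mutually disjoint. There are $n_2=609250$ conics \cite{Ka86} and $n_3=317206375$ twisted cubics \cite{ES95}; in general we write $n_d=|\Gamma_d|$. The threefold also contains a set $\Gamma_*$ of $n_*=17601000$ irreducible plane quintics with six nodes \cite{Va95}. The incidence scheme of smooth rational curves of degree $d$ on quintics was shown to be irreducible by Katz \cite{Ka86} for $d\le7$, by Nijsse \cite{Ni95} and Johnsen and Kleiman \cite{JK96} for $d\le 9$, and by Cotterill \cite{Co05,Co12} for $d\le11$. It is reducible for every $d\ge12$ \cite{JK97}. Thus monodromy is transitive on $\Gamma_d$ for $d\le 11$. As far as we know, the group itself has not been determined for any $d\ge2$.

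In this paper we determine it for all $d\le11$. Let $\PP^{125}$ be the space of quintics. Over a dense Zariski open subset $U\subset\PP^{125}$, the irreducible rational curves of degree at most $11$ form a finite covering space with fiber
\[
\Gamma=\Gamma_1\sqcup\dots\sqcup\Gamma_{11}\sqcup\Gamma_* .
\]
The image $M$ of $\pi_1(U)$ in the permutations of $\Gamma$ is the \emph{monodromy group}. It does not change when $U$ is shrunk, and it equals the Galois group of these curves over the function field of $\PP^{125}$ \cite[I]{Ha79}.

\begin{theorem}\label{smooth}
For $1\le d\le11$, the monodromy group of the smooth rational curves of degree $d$ on a general quintic threefold is the full symmetric group $S_{n_d}$. In particular it is $S_{609250}$ for conics and $S_{317206375}$ for twisted cubics.
\end{theorem}

Harris's method is to prove double transitivity and then to find a transposition. Here double transitivity would call for a study of all pairs of curves, of total degree up to $22$, and we avoid it. We first prove that the ramification divisor of the incidence variety is irreducible, once a proper closed set of curves is discarded. For this we use singular quintics containing a K3 surface, as Clemens \cite{Cl83} and Katz \cite{Ka86} did to construct rigid curves; see \S3. Next we show that the tangent hyperplane to the branch hypersurface determines the curve at which the branching occurs, and this yields a transposition. That step uses Hirschowitz's Horace method \cite{Hi85}, and it is close in spirit to the tangential criteria for uniqueness of secant spaces due to Chiantini and Ciliberto \cite{CC02}. Finally, a connectedness theorem shows that the conjugates of the transposition act transitively. The use of connectedness to force ramification goes back to \cite{FH79,GL80}. See \S4 and \S5.

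For the singular curves Harris's method applies in its original form. See \S6.

\begin{theorem}\label{plane}
The monodromy group of the irreducible six-nodal plane quintics on a general quintic threefold is the full symmetric group $S_{17601000}$.
\end{theorem}

Curves of different types are permuted independently. See \S7.

\begin{theorem}\label{product}
The monodromy group of all irreducible rational curves of degree at most $11$ on a general quintic threefold is
\[
M=S_{n_1}\times S_{n_2}\times\dots\times S_{n_{11}}\times S_{n_*}.
\]
\end{theorem}

We prove nothing in higher degree, although $\Gamma_{12}$ is known to be finite \cite{BF16}.

\begin{quest}
Is the monodromy group of the isolated smooth rational curves of degree $d$ on a general quintic threefold the full symmetric group for $d\ge12$?
\end{quest}

Theorem \ref{product} has three consequences, which are also proved in \S7. The first is a part of Clemens's conjecture. It was proved in \cite{JK96,Co12} when the \emph{sum} of the two degrees is at most $11$.

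\begin{cor}\label{disjoint}
On a general quintic threefold, any two distinct smooth rational curves, each of degree at most $11$, are disjoint.
\end{cor}

Griffiths \cite{Gr69} showed that differences of lines give nontorsion classes modulo algebraic equivalence, and Clemens \cite{Cl83} found infinitely many independent rational curves. In our range of degrees we obtain all the relations.

\begin{cor}\label{griffiths}
Let $X$ be a very general quintic threefold and $h$ the class of a plane section. A cycle
\[
\sum_{d=1}^{11}\sum_{C\in\Gamma_d}a_C\,(5C-dh),\qquad a_C\in\mathbb{Z},
\]
is torsion modulo algebraic equivalence if and only if $a_C$ depends only on the degree of $C$.
\end{cor}

\begin{cor}\label{arith}
Over any number field there is a Zariski dense set of quintic threefolds for which the absolute Galois group acts on the irreducible rational curves of degree at most $11$ as $S_{n_1}\times\dots\times S_{n_{11}}\times S_{n_*}$.
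\end{cor}

\section{Incidence varieties}

Put $V=H^0(\PP^4,\cO(5))$, so that $\dim V=126$. For a curve $C\subset\PP^4$ we write $N_C$ for its normal bundle, $\cO_C(m)$ for the restriction of $\cO_{\PP^4}(m)$, and
\[
V_C=H^0(\cI_C(5))\subset V,\qquad \Lambda_C=V_C^{\perp}\subset V^*.
\]
For $p\in\PP^4$, let $\ev_p\in V^*$ be evaluation at a vector representing $p$. From now on $1\le d\le11$.

Let $\cH_d$ be the variety of smooth rational curves of degree $d$ with $H^1(\cI_C(5))=0$. It is open in the Hilbert scheme of smooth rational curves, which is smooth and irreducible of dimension $5d+1$, and it is nonempty (see Lemma \ref{k3}). Let $\cH_*$ be the variety of irreducible six-nodal plane quintics in $\PP^4$. It is smooth and irreducible of dimension $20$. We call $\tau\in\{1,\dots,11,*\}$ a \emph{type}. For $C\in\cH_\tau$ we have $\Lambda_C=H^0(\cO_C(5))^*$ and $\dim\Lambda_C=\dim\cH_\tau$. So
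\[
I_\tau=\{(C,[F])\in\cH_\tau\times\PP^{125}\mid F\in V_C\}
\]
is a projective bundle over $\cH_\tau$, of total dimension $125$. Let $\pi_\tau\colon I_\tau\to\PP^{125}$ be the projection.

\begin{theorem}\label{known}
\cite{Ka86,Ni95,JK96,Co05}, \cite[Theorem 0.1]{Co12} For $d\le11$, the incidence scheme of all smooth rational curves of degree $d$ on quintics is irreducible. A general quintic contains a finite nonzero number of such curves. Its only singular irreducible rational curves of degree at most $11$ are the six-nodal plane quintics.
\end{theorem}

It follows that $\Gamma_\tau$ is the general fiber of $\pi_\tau$, and that $M$ is transitive on it.

Choose a smooth projective compactification $\overline{\cH}_\tau$ of $\cH_\tau$ on which $C\mapsto V_C$ extends to a morphism $h\mapsto V_h$ to the Grassmannian. Put $\Lambda_h=V_h^\perp$ and
\[
\Sigma_\tau=\bigcup_{h\in\overline{\cH}_\tau}\Lambda_h\subset V^*.
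\]
This is a closed irreducible cone of dimension at most $2\dim\cH_\tau$. The next lemma controls local monodromy without any analysis of the degenerate curves.

\begin{lemma}\label{local}
Let $\cB\subset\PP^{125}$ be an irreducible hypersurface, $[F]$ a general point of $\cB$, and $\xi\in V^*$ an equation of the tangent hyperplane at $[F]$. Let $\sigma\in M$ be the monodromy of a small loop around $\cB$ at $[F]$.

(1) If $\xi\notin\Sigma_\tau$, then $\sigma$ acts trivially on $\Gamma_\tau$.

(2) Suppose that a reduced component of the ramification divisor of $\pi_\tau$ dominates $\cB$, and that only one $h\in\overline{\cH}_\tau$ satisfies both $F\in V_h$ and $\xi\in\Lambda_h$. Then $\sigma$ acts on $\Gamma_\tau$ as a transposition.
\end{lemma}

\begin{proof}
The spaces $\PP(V_h)$ form a smooth projective variety, on which $\pi_\tau$ extends to a generically finite morphism $\bar\pi$. This morphism is finite outside a subset of codimension $2$ in $\PP^{125}$, hence over a neighborhood of $[F]$. Suppose that it is ramified at $(h,[F])$. Since $[F]$ is general, this is a general point of a component of the ramification divisor that dominates $\cB$. By generic smoothness the image of $d\bar\pi$ contains $T_{[F]}\cB$, and so equals it. That image also contains $V_h/\CC F$. Hence $\xi\in\Lambda_h$.

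This proves (1). In (2) it shows that there is just one ramified point over $[F]$. The Jacobian vanishes to order one there, so $\bar\pi$ has the local form $(z_1,z_2,\dots)\mapsto(z_1^2,z_2,\dots)$.
\end{proof}

Let us compute the differential of $\pi_d$. For $C\in\cH_d$, a form $F\in V_C$ defines a section $dF$ of $N_C^\vee(5)$. Its zeros are the singular points of $\{F=0\}$ on $C$. It induces a map
\[
m_F\colon H^0(N_C)\to H^0(\cO_C(5)),\qquad s\mapsto dF(s),
\]
between spaces of dimension $5d+1$. A pair $(s,G)\in H^0(N_C)\oplus V$ is tangent to $I_d$ at $(C,[F])$ exactly when $G|_C+m_F(s)=0$. Hence
\begin{equation}\label{diff}
\ker d\pi_d=\ker m_F,\qquad \im d\pi_d=\{G\in V\mid G|_C\in\im m_F\}/\CC F .
\end{equation}
The same description shows that $d\pi_d$ and the family of maps $m_F$ have isomorphic cokernel sheaves. So the ramification divisor of $\pi_d$ is defined, as a scheme, by
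\[
\delta_C(F)=\det m_F ,
\]
which is a form of degree $5d+1$ on $V_C$.

\section{Rational curves on sextic K3 surfaces}

By Oguiso \cite{Og94} (see also \cite[Theorem 1.1]{Kn02}), for every $d$ there is a smooth intersection $S=\{Q=K=0\}\subset\PP^4$ of a quadric and a cubic that contains a smooth rational curve $C$ of degree $d$ and has $\operatorname{Pic}S=\mathbb{Z}H\oplus\mathbb{Z}C$. Here $H$ is the hyperplane class. We fix $S$ and $C$ in this section.

\begin{lemma}\label{k3}
The sheaf $\cI_C(5)$ is globally generated, and $H^1(\cI_C(5))=0$.
\end{lemma}

\begin{proof}
Let $D=5H-C$. Both assertions hold for $\cI_S(5)$, and $\cI_C(5)/\cI_S(5)=\cO_S(D)$, so it is enough to prove them for $\cO_S(D)$.

We have $D^2=148-10d>0$ and $D\cdot H>0$. If $D$ is not nef, there is a $(-2)$-curve $E$ with $D\cdot E<0$. Put $e=H\cdot E\ge1$ and $c=C\cdot E\ge5e+1$. The Gram determinant of $H,C,E$ is zero, which gives
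\[
(6c-de)^2=(d^2+12)(e^2+12).
\]
Thus $(19e+6)^2\le133(e^2+12)$, and so $e\le2$. For $d\le11$ and $e\le2$, the right side of the displayed equation is a square only if $d=e$. Then $c$ is $7/3$ or $10/3$, which is absurd. Hence $D$ is nef and big, and $H^1(\cO_S(D))=0$.

By Saint-Donat \cite{SD74}, a nef and big divisor on a K3 surface has no base points unless there are classes $E,E'$ with $E'^2=0$ and $E\cdot E'=1$. Our lattice has a nonzero isotropic class only if $d^2+12$ is a square, that is, only if $d=2$. In that case all intersection numbers are even.
\end{proof}

We now restrict $\delta_C$ to the quintics $F=QA+KB$, where $A$ is a cubic and $B$ is a quadric. Put $a=A|_C$ and $b=B|_C$. The sequence
\[
0\to N_{C/S}\to N_C\xrightarrow{(dQ,\,dK)}\cO_C(2)\oplus\cO_C(3)\to0,\qquad N_{C/S}\cong\cO_{\PP^1}(-2),
\]
identifies $H^0(N_C)$ with the kernel of the connecting map
\[
\partial\colon H^0(\cO_C(2))\oplus H^0(\cO_C(3))\to H^1(N_{C/S})\cong\CC .
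\]
In these terms $m_F(u,v)=au+bv$. Define a linear form by $\lambda(A,B)=\partial(b,-a)$. Let $Z_p$ be the space of pairs $(A,B)$ vanishing at $p$. Then $Z=\bigcup_{p\in C}Z_p$ is an irreducible hypersurface in the space of all pairs.

\begin{lemma}\label{restrict}
The form $\lambda$ is nonzero. Moreover $\delta_C(QA+KB)=0$ if and only if $(A,B)\in Z$ or $\lambda(A,B)=0$.
\end{lemma}

\begin{proof}
If $a$ and $b$ have a common zero, then $m_F$ is not surjective. Otherwise the solutions of $au+bv=0$ are the scalar multiples of $(b,-a)$, so $m_F$ is injective exactly when $\lambda(A,B)\neq0$.

Suppose that $\lambda=0$. The pairs $(B,-A)$ give all sections of $N_S$, so the restriction to $C$ of every such section lifts to $N_C$. Then $C$ extends to every first order deformation of $S$ in $\PP^4$. Since $h^1(T_{\PP^4}|_S)=1$, these deformations fill a subspace of codimension at most $1$ in $H^1(T_S)$. But the obstruction to extending a line bundle is cup product with its Chern class, and the pairing $H^1(T_S)\times H^1(\Omega_S)\to H^2(\cO_S)$ is perfect. So $\cO_S(H)$ and $\cO_S(C)$ both extend only along a subspace of codimension $2$, a contradiction.
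\end{proof}

\begin{prop}\label{irreducible}
The polynomial $\delta_C$ is irreducible.
\end{prop}

\begin{proof}
By Lemma \ref{restrict}, each irreducible factor of $\delta_C$ pulls back to a nonconstant polynomial in $(A,B)$ that vanishes on $Z$ or on $\{\lambda=0\}$. In either case it vanishes on their intersection. It therefore suffices to find a pair in this intersection such that the differential of $\delta_C$ at $QA+KB$ is nonzero.

Fix $p\in C$, and let $g$ be a linear vector field on $\PP^4$ that is general subject to $g(p)\in T_pS$. Let $s\in H^0(N_C)$ be the induced section. Global vector fields surject onto the restriction of $T_{\PP^4}$ to any subscheme of length $2$. It follows that $s(p)\ne0$, and that the image $(gQ,gK)|_C$ of $s$ vanishes only at $p$, to order one. Take $A=gK$ and $B=-gQ$. Then $(A,B)\in Z_p$, $\lambda(A,B)=0$ and $dF(s)=0$.

The map $dF\colon N_C\to\cO_C(5)$ has image $\cO_C(5)(-p)$. Its kernel has rank $2$ and degree $-1$, and $s$ is a nowhere vanishing section of it. Hence $\ker m_F=\CC s$, and $\im m_F$ consists of the sections vanishing at $p$. The derivative of $\delta_C$ at $F$ in a direction $G\in V_C$ is therefore a nonzero multiple of $dG(s)(p)$. This is nonzero for some $G$, by Lemma \ref{k3}.
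\end{proof}

\begin{lemma}\label{isolated}
There is a nonzero $F\in V_C$ such that $\delta_C(F)=0$ and $(C,[F])$ is an isolated point of its fiber under $\pi_d$.
\end{lemma}

\begin{proof}
The spaces $Z_p$ span the space of all pairs, so we can choose $p$ with $\lambda|_{Z_p}\ne0$. Let $(A,B)\in Z_p$ be general and $F=QA+KB$. Then $p$ is the only common zero of $a$ and $b$, and it is a simple zero of $b$. The solutions of $au+bv=0$ are the pairs $\varphi\cdot(b,-a)$, where $\varphi$ is a rational function with at most a simple pole, located at $p$. Since $\lambda(A,B)\neq0$, the kernel of $m_F$ is spanned by one section $s$, and its function $\varphi$ does have a pole. Thus $dQ(s)(p)\ne0$.

Suppose that $(C,[F])$ is not isolated in the fiber. Then the fiber is locally a smooth curve with tangent vector $s$. Near $p$, the corresponding deformations of $C$ sweep out a smooth surface germ, whose tangent plane $\Pi$ is spanned by $T_pC$ and $s(p)$. The form $F$ vanishes on this germ and is singular at $p$. So its quadratic part at $p$ vanishes on $\Pi$.

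Now replace $F$ by $F+Q^2L$, where $L$ is a linear form with $L(p)\ne0$. This changes neither $m_F$ nor $\Pi$. It adds $L(p)(dQ)^2$ to the quadratic part, which then no longer vanishes on $\Pi$. So the new point is isolated.
\end{proof}

Let $\cH_d^\circ\subset\cH_d$ be the open set of curves $C'$ for which $\cI_{C'}(5)$ is globally generated and $\delta_{C'}$ is irreducible. It contains $C$. Let $I_d^\circ$ be the part of $I_d$ over it, and let $R_d\subset I_d^\circ$ be the ramification divisor. Then $R_d$ is flat over $\cH_d^\circ$ with integral fibers. Together with Lemma \ref{isolated} this gives the following.

\begin{prop}\label{branch}
The divisor $R_d$ is reduced and irreducible, and the closure $\cB_d$ of $\pi_d(R_d)$ is a hypersurface in $\PP^{125}$.
\end{prop}

\section{Quintics with singular points on a rational curve}

Let $C$ be a nodal curve in a projective space and $D$ an effective divisor on its smooth locus. Let $C[D]$ be the subscheme whose ideal is the kernel of $\cI_C\to N_C^\vee|_D$. For $C\subset\PP^4$, we call $D$ \emph{independent} if the map
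\[
V_C\to H^0(N_C^\vee(5)|_D),\qquad F\mapsto dF|_D,
\]
is surjective. This holds if $H^1(\cI_{C[D]}(5))=0$. Put
\[
\kappa=14\quad\text{for } d=5,6,\qquad \kappa=22\quad\text{for }7\le d\le11.
\]

We use the theorem of Sacchiero \cite{Sa80} and Ran \cite{Ra07} that a general nondegenerate rational curve in complex projective space has balanced normal bundle. This means that the degrees of its summands differ by at most one. Since $\deg N_C=5d-2$, for general $C\in\cH_d$ with $d\ge5$ we obtain
\begin{equation}\label{numerics}
\text{every summand of $N_C$ has degree at most $\kappa-4$},\qquad 3\kappa\ge5d+11 .
\end{equation}

\begin{lemma}\label{space}
(1) Let $C\subset\PP^3$ be a general rational quartic and $\deg D=14$. Then $H^1(\cI_C(m))=0$ for $m\ge2$, and $H^1(\cI_{C[D]}(5))=0$. The space $H^0(\cI_{C[D]}(5))$ has dimension $7$ and does not depend on $D$.

(2) Let $C\subset\PP^3$ be a twisted cubic and $\deg D=8$. Then $H^1(\cI_{C[D]}(4))=0$. The space $H^0(\cI_{C[D]}(4))$ has dimension $6$ and has no base points off $C$.
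\end{lemma}

\begin{proof}
(1) The curve has type $(1,3)$ on a smooth quadric $Y$. So $H^1(\cI_C(m))=H^1(\cO_Y(m-1,m-3))=0$ for $m\ge2$. Consider the sequence
\[
0\to\cO_C(3)\to N_C^\vee(5)\to\cO_Y(4,2)|_C\to0 .
\]
The quintics containing $Y$ give all sections of the first term. The quintics containing $C$ give all sections of the last term, because $H^1(\cO_Y(3,-1))=0$. So $H^0(\cI_C(5))$ surjects onto $H^0(N_C^\vee(5))$. Since $N_C^\vee(5)\cong\cO_{\PP^1}(13)^2$, restriction of its sections to $D$ is bijective. The claims follow, and the dimension is $56-21-28=7$.

(2) The three quadrics through $C$ give a surjection $\cO_{\PP^1}^3\to N_C^\vee(2)\cong\cO_{\PP^1}(1)^2$ with kernel $\cO_{\PP^1}(-2)$. Multiplying by quadrics, we see that $H^0(\cI_C(4))$ surjects onto the sections of $N_C^\vee(4)\cong\cO_{\PP^1}(7)^2$. These restrict bijectively to $D$. The kernel has dimension $35-13-16=6$, and it contains the squares of the three quadrics.
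\end{proof}

\begin{prop}\label{horace}
Let $d\ge5$. For general $C\in\cH_d$ and general points $p_i\in C$, the divisor
\[
D=2p_1+2p_2+p_3+\dots+p_{\kappa-2}
\]
is independent. So is a general divisor of degree $\kappa$.
\end{prop}

\begin{proof}
The second claim follows from the first by semicontinuity. A connected nodal curve of arithmetic genus $0$ in $\PP^4$ can be smoothed, since $H^1(T_{\PP^4}|_C)=0$. Marked smooth points can be carried along, and the schemes $C[D]$ then form a flat family. So it is enough to prove $H^1(\cI_{C[D]}(5))=0$ for one such curve and one divisor of the stated shape.

For a scheme $Y$ and a hyperplane $H$, let $Y'$ be the residual scheme, with ideal $(\cI_Y:\cI_H)$. We use the exact sequence
\[
0\to\cI_{Y'}(m-1)\to\cI_Y(m)\to\cI_{Y\cap H,H}(m)\to0 .
\]
If the trace $Y\cap H$ imposes independent conditions in degree $m$, it reduces the vanishing of $H^1$ for $Y$ in degree $m$ to that for $Y'$ in degree $m-1$. For a smooth curve $C'\subset H$, the trace of $C'[D]$ is the scheme $C'[D]$ formed inside $H$, and the residual is the subscheme $D\subset C'$.

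Suppose first that $d=7+e$ with $0\le e\le4$. Take a general chain $C=C_1\cup C_2\cup C_3$ of the following kind. The curve $C_1$ is a rational quartic in a hyperplane $H_1$. The curve $C_2$ is a twisted cubic in a hyperplane $H_2$, meeting $C_1$ at one point $x$. The curve $C_3$ is a rational normal curve of degree $e$ meeting $C_2$ at one point $y$; it is empty if $e=0$. The $2+e$ points of $(C_2\cup C_3)\cap H_1$ other than $x$ can be prescribed generally in $H_1$ once $C_1$ is chosen. Likewise the points of $C_3\cap H_2$ other than $y$, at most three in number, are general in $H_2$ once $C_1$, $C_2$ and $y$ are chosen.

Let $D=D_1+D_2$. Here $D_1=2p_1+2p_2+p_3+\dots+p_{12}$ lies on $C_1$. The point $z=p_{12}$ is a point of $C_1\cap H_2$ other than $x$, and the other $p_i$ are general. The divisor $D_2$ consists of eight general points of $C_2$. We take four steps.

\emph{Degree $5$, hyperplane $H_1$.} The trace is $C_1[D_1]$ together with at most six general points. It imposes independent conditions by Lemma \ref{space}(1). The residual is $(C_2\cup C_3)[D_2]\cup D_1$.

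\emph{Degree $4$, hyperplane $H_2$.} The trace is $C_2[D_2]$ together with the point $z\notin C_2$ and at most three general points. Lemma \ref{space}(2) applies. The residual is $C_3\cup D_2\cup(D_1-z)$.

\emph{Degree $3$, hyperplane $H_1$.} By semicontinuity we may now move two points of $D_2$ to the two points of $C_2\cap H_1$ other than $x$. The trace is then $D_1-z$ together with at most six general points. The divisor $D_1-z$ has degree $13$, so it imposes independent conditions on cubics. It leaves the $7$-dimensional space of cubics in $H_1$ through $C_1$, on which the general points are independent. The residual is the union of $C_3$ and six points of $C_2$.

\emph{Degree $2$, hyperplane $H_2$.} The trace consists of at most seven points of the twisted cubic and at most three general points. These impose independent conditions on quadrics. The residual is $C_3$, and $H^1(\cI_{C_3}(1))=0$.

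For $d=5,6$, take $C=C_1\cup C_3$, where $C_3$ is a general line or conic meeting $C_1$ at a point $x$. Take $D$ general on $C_1$ of the stated shape. In degree $5$, the trace on $H_1$ is $C_1[D]$ with at most one general point, and the residual is $C_3\cup D$. In degree $4$, the trace on $H_1$ is the divisor $D+x$, of degree $15<h^0(\cO_{C_1}(4))$, with at most one general point. Both traces impose independent conditions by Lemma \ref{space}(1). Finally $H^1(\cI_{C_3}(3))=0$.
\end{proof}

Put $k=3d$ for $d\le4$, and $k=\kappa-2$ for $d\ge5$.

\begin{lemma}\label{nodes}
Let $C\in\cH_d^\circ$ be general, and let $P=p_1+\dots+p_k$ be a general divisor on $C$. Then every summand of $N_C$ has degree at most $k-2$, the divisor $P$ is independent, and there is an $F\in V_C$ such that the zero scheme of $dF$ is exactly $P$.
\end{lemma}

\begin{proof}
For $d\le4$, the curve is a rational normal curve in its span, and
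\[
N_C\cong\cO_{\PP^1}(d+2)^{d-1}\oplus\cO_{\PP^1}(d)^{4-d}.
\]
This gives the first claim. The quadrics through $C$ generate $N_C^\vee(2)$, and cubics cut the complete series of degree $3d$ on $C$. This gives the second. For the third, multiply a general quadric through $C$ by a cubic that cuts out $P$.

For $d\ge5$, the first two claims follow from \eqref{numerics} and Proposition \ref{horace}. For $p\in C$, let $N_p\subset V_C^*$ be the space of functionals $F\mapsto dF_p(v)$, where $v$ is a normal vector at $p$. These spaces form a vector bundle of rank $3$ on $C$.

Let $F$ be general among the forms in $V_C$ that are singular along $P$. Since $P+p_i$ is independent, $dF$ has a simple zero at each $p_i$. For all but finitely many $q\in C$ the divisor $P+q$ is independent, so that vanishing at $q$ is three further conditions. It therefore remains to show that no point $q\notin P$ satisfies
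\begin{equation}\label{extra}
N_q\subset N_{p_1}\oplus\dots\oplus N_{p_k}.
\end{equation}

Suppose that such a point exists for general $P$. On a small analytic open set we may take $q$ to be a holomorphic function of $(p_1,\dots,p_k)$, and we may assume that all divisors $P+p_i+p_j$ with $i\ne j$ are independent. Let $\partial_i$ denote differentiation with respect to $p_i$. For a local section $v$ of the bundle just defined, write $v(q)=\sum v_l$ with $v_l\in N_{p_l}$.

Suppose that $v_i\neq0$ at a given point, and let $j\ne i$. Let $\vartheta=\alpha\partial_i+\beta\partial_j$ satisfy $\vartheta q=0$ at that point. Then $\sum_l\vartheta v_l=0$. For $l\ne i,j$ we have $\vartheta v_l\in N_{p_l}$. The functionals $\vartheta v_i$ and $\vartheta v_j$ depend only on $dF|_{2p_i}$ and $dF|_{2p_j}$ respectively. If $\alpha\ne0$, then $\vartheta v_i$ involves the derivative of $dF$ at $p_i$ with the nonzero coefficient $\alpha v_i$. This contradicts the independence of $P+p_i+p_j$. So $\alpha=0$ for every such $\vartheta$, which means that $\partial_iq\ne0$ and $\partial_jq=0$.

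Thus $i$ is the unique index with $\partial_iq\neq0$, whatever $v$ is. It follows that $N_q\subset N_{p_i}$. It also follows that $q$ is not constant, so we may take it to be a general point of $C$.

As $4d+1<70$, a hypersurface of least degree through $C$ has degree at most $4$. By minimality its partial derivatives do not all vanish on $C$. Hence some quartic $G$ through $C$ is smooth at $q$. Choose a linear form $L$ that vanishes at $p_i$ and not at $q$. Then $GL$ is singular at $p_i$ and smooth at $q$. This contradicts $N_q\subset N_{p_i}$, and so \eqref{extra} is impossible.
\end{proof}

\section{Geometry of the branch hypersurface}

We will show that $\Sigma_d$ is the cone over the dual variety of $\cB_d$, and that its general point lies on a single $\Lambda_C$. Consider the vector bundle
\[
\widetilde\Sigma=\{(C,\xi)\mid C\in\cH_d^\circ,\ \xi\in\Lambda_C\},
\]
of total dimension $10d+2$, and the dominant map $\rho\colon\widetilde\Sigma\to\Sigma_d$. Let $\theta\colon T_{(C,\xi)}\widetilde\Sigma\to H^0(N_C)$ be the projection; its kernel is $\Lambda_C$.

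Given an arc $(C_t,\xi_t)$ with tangent vector $w$ and a form $F\in V_C$, extend $F$ to forms $F_t\in V_{C_t}$. Differentiating $\xi_t(F_t)=0$ gives
\begin{equation}\label{first}
\langle d\rho(w),F\rangle=\xi(m_F(\theta w)).
\end{equation}
So the annihilator of the image of $d\rho$ is the kernel $W(C,\xi)$ of the map
\[
\mu_\xi\colon V_C\to H^0(N_C)^*,\qquad F\mapsto\xi\circ m_F .
\]
Call $(C,\xi)$ \emph{regular} if $\mu_\xi$ is surjective. In that case $\dim W(C,\xi)=124-10d$, and $\rho$ is an immersion at $(C,\xi)$.

Suppose that $P=\sum p_i$ is reduced and independent, and that $H^0(N_C(-P))=0$. Then
\begin{equation}\label{regular}
\Big(C,\ \sum c_i\ev_{p_i}\Big)\text{ is regular if all }c_i\ne0 .
\end{equation}
Indeed, $\mu_\xi$ is then the surjection $V_C\to H^0(N_C^\vee(5)|_P)$ followed by the dual of the injection $s\mapsto(c_is(p_i))_i$. By Lemma \ref{nodes}, regular pairs exist. Hence $\rho$ is generically finite and
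\[
\dim\Sigma_d=10d+2 .
\]

\begin{prop}\label{dual}
The equations of the tangent hyperplanes at general points of $\cB_d$ form a dense subset of $\Sigma_d$.
\end{prop}

\begin{proof}
Let $T$ be the variety of triples $(C,[\xi],[F])$ with $(C,\xi)$ regular and $F\in W(C,\xi)$. It is irreducible of dimension $(10d+1)+(123-10d)=124$, and it maps to $R_d$.

We claim that $m_F$ has corank one at some point of $T$. Granting this, the map $T\to R_d$ is injective on a dense open set. It is therefore dominant, by Proposition \ref{branch}. At a general point, \eqref{diff} and generic smoothness show that the tangent hyperplane to $\cB_d$ at $[F]$ is $\{\xi=0\}$. This proves the proposition.

To prove the claim, take $C$, $P$ and $F$ as in Lemma \ref{nodes}. We have an exact sequence
\[
0\to\cK\to N_C\xrightarrow{dF}\cO_C(5)(-P)\to0 ,
\]
where $\cK$ has rank $2$ and degree $k-2$. Both summands of $\cK$ have degree at most $k-2$, so both are nonnegative. Therefore $\ker m_F=H^0(\cK)$ has dimension $k$, and $\operatorname{coker}m_F=H^0(\cO_C(5)|_P)$. Moreover $\cK$ has a nowhere vanishing section $s_0$, with quotient $\cO_{\PP^1}(k-2)$.

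Since $P$ is independent, there is a $G\in V_C$ such that the kernel of $dG$ on each fiber $\cK_{p_i}$ is exactly the line spanned by $s_0(p_i)$. The map $\ker m_F\to\operatorname{coker}m_F$ induced by $m_G$ is then a composite
\[
H^0(\cK)\twoheadrightarrow H^0(\cO_{\PP^1}(k-2))\hookrightarrow H^0(\cO_{\PP^1}(k-2)|_P)\cong H^0(\cO_C(5)|_P).
\]
It has rank $k-1$. Let $\xi=\sum c_i\ev_{p_i}$ be an equation of its image. Any $k-1$ points impose independent conditions on $\cO_{\PP^1}(k-2)$, so no $c_i$ is zero. By \eqref{regular}, the pair $(C,\xi)$ is regular, and clearly $F\in W(C,\xi)$.

The functional $\xi\circ m_G$ vanishes on $\ker m_F$. So there is an $\eta\in\Lambda_C$ with $\eta\circ m_F+\xi\circ m_G=0$. By regularity, the subscheme of $\Lambda_C\times V_C$ defined by $\xi'\circ m_{F'}=0$ is smooth at $(\xi,F)$, and $(\eta,G)$ is tangent to it. Choose an arc $(\xi_t,F_t)$ in it with this tangent vector. For small $t\ne0$, the rank of $m_{F_t}$ is at least
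\[
\operatorname{rank}m_F+(k-1)=(5d+1-k)+(k-1)=5d .
\]
This proves the claim.
\end{proof}

\begin{prop}\label{unique}
A general point of $\Sigma_d$ lies in $\Lambda_h$ for exactly one $h\in\overline{\cH}_d$.
\end{prop}

\begin{proof}
The spaces $\Lambda_h$ with $h\notin\cH_d^\circ$ sweep out a set of dimension at most $10d+1$. So we must show that $\rho$ has degree one. Suppose that a general $\xi\in\Sigma_d$ has two preimages $(C,\xi)$ and $(C',\xi)$. As $\rho$ is generically finite, we may assume that both lie in any given dense open subset of $\widetilde\Sigma$. In particular $\rho$ is a local isomorphism at both points, and
\[
W:=(T_\xi\Sigma_d)^\perp=W(C,\xi)=W(C',\xi).
\]

If $d\le4$, then $C$ is cut out by quadrics, and $W$ contains $Q^2L$ for every quadric $Q$ through $C$ and every linear form $L$. Since $W\subset V_{C'}$, we get $C'=C$, a contradiction.

Now let $d\ge5$. For $p\in C$, let $E_p\subset W^*$ be the space of functionals $F\mapsto dF_p(v)$. Define $E'_q\subset W^*$ for $q\in C'$ in the same way. We need two facts about $C$, which hold equally for $C'$.

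(i) \emph{For general $p_1,p_2,p_3\in C$, the spaces $E_{p_i}$ have dimension $3$ and their sum is direct.} This follows once the map
\[
V_C\to H^0(N_C)^*\oplus H^0(N_C^\vee(5)|_{p_1+p_2+p_3}),\qquad F\mapsto(\mu_\xi(F),dF),
\]
is known to be surjective. That is an open condition on $\xi$. By Proposition \ref{horace} and \eqref{numerics}, it holds when $\xi$ is a sum of evaluations at $\kappa-3$ further general points, for the same reason as \eqref{regular}.

(ii) \emph{The spaces $E_p$, for $p$ in any dense open subset of $C$, span a space of dimension at least $10$.} This dimension is the rank of $F\mapsto dF$ on $W$. On $V_C$ the rank is at least $3\kappa$, by Proposition \ref{horace}. The codimension of $W$ in $V_C$ is $5d+1$, and $3\kappa-(5d+1)\ge10$ by \eqref{numerics}.

A form $F\in W$ is a linear function on $V^*$ whose restriction to $\Sigma_d$ has a critical point at $\xi$. Let $\mathrm{II}_F$ be its Hessian there, a symmetric bilinear form on $T_\xi\Sigma_d$. The two preimages of $\xi$ give projections
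\[
\theta\colon T_\xi\Sigma_d\to H^0(N_C),\qquad\theta'\colon T_\xi\Sigma_d\to H^0(N_{C'}),
\]
with kernels $\Lambda_C$ and $\Lambda_{C'}$. Differentiating \eqref{first} along the fiber $\Lambda_C$, we find that $\mathrm{II}_F(\eta,w)=\eta(m_F(\theta w))$ for $\eta\in\Lambda_C$. The same holds for $C'$. We can thus compute $\mathrm{II}_F(\ev_p,\ev_q)$ in two ways, and we obtain
\begin{equation}\label{symmetry}
dF(\theta\ev_q)(p)=dF(\theta'\ev_p)(q)\qquad(F\in W,\ p\in C,\ q\in C').
\end{equation}

Since $C$ is cut out by quintics, $\theta\ev_q\ne0$ for $q\notin C$. By (i), the left side of \eqref{symmetry} is then a nonzero functional on $W$ when $p$ is general. Hence $E_p\cap E'_q\ne0$ for general $(p,q)\in C\times C'$.

Fix general points $p_1,p_2,p_3\in C$, and let $E=E_{p_1}\oplus E_{p_2}\oplus E_{p_3}$. For general $q$, the three-dimensional space $E'_q$ meets each summand, so it lies in $E$. Now fix general points $q_1,q_2,q_3\in C'$. The same argument shows that
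\[
E_p\subset E'_{q_1}\oplus E'_{q_2}\oplus E'_{q_3}\subset E
\]
for general $p\in C$. Since $\dim E=9$, this contradicts (ii).
\end{proof}

Let $\sigma_d\in M$ be the monodromy of a small loop around a general point of $\cB_d$. Lemma \ref{local} and Propositions \ref{branch}, \ref{dual} and \ref{unique} give the following.

\begin{prop}\label{transposition}
The element $\sigma_d$ acts on $\Gamma_d$ as a transposition. It acts trivially on $\Gamma_\tau$ whenever $\dim\Sigma_\tau<10d+2$.
\end{prop}

We will use the following form of the connectedness theorem \cite[Theorem 2.1]{FL81}. If $\psi\colon Y\to\PP^r$ is a morphism from a complete irreducible variety, then the preimage of any linear subspace of codimension less than $\dim\psi(Y)$ is connected.

\medskip
\noindent{\bf Proof of Theorem \ref{smooth}.} The conjugates of $\sigma_d$ generate a normal subgroup of $M$. They act on $\Gamma_d$ as transpositions, so it is enough to show that this subgroup is transitive on $\Gamma_d$.

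Its orbits form a system of blocks for $M$. They correspond to a field between $\CC(\PP^{125})$ and $\CC(I_d)$. Let $\psi\colon Y\to\PP^{125}$ be the normalization in this field, so that $\deg\psi$ is the number of orbits. Since $I_d^\circ$ is normal, there is a morphism $\phi\colon I_d^\circ\to Y$ with $\pi_d=\psi\circ\phi$. Let $J\subset I_d^\circ$ be the closed set of points $x$ such that $\psi$ is not \'etale at $\phi(x)$.

If $x\notin R_d$, then $\pi_d$ is a local isomorphism at $x$, and $\phi$ gives a local section of $\psi$ through $\phi(x)$. A normal variety is analytically irreducible at each point, so $\psi$ is a local isomorphism at $\phi(x)$. Thus $J\subset R_d$. On the other hand, $\sigma_d$ fixes every block, so $\psi$ is \'etale over a general point of $\cB_d$. Thus $J\ne R_d$. As $R_d$ is irreducible, $J$ has codimension at least $2$ in $I_d^\circ$.

Take a general $C\in\cH_d^\circ$ and a general line $\ell\subset\PP(V_C)$. Then $\{C\}\times\ell$ misses $J$. Its image in $Y$ is a section of $\psi$ over $\ell$ along which $\psi$ is \'etale. So this image is open and closed in $\psi^{-1}(\ell)$. By the connectedness theorem it is all of $\psi^{-1}(\ell)$, and therefore $\deg\psi=1$. $\square$

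\section{Six-nodal plane quintics}

Let $\cS\subset H^0(\PP^2,\cO(5))$ be the set of equations of irreducible quintics with six nodes. It is smooth and irreducible of dimension $15$. By B\'ezout's theorem, no three nodes of such a curve lie on a line, and the six nodes do not lie on a conic. So the nodes impose independent conditions on forms of any degree at least $2$.

\begin{lemma}\label{doubly}
The group $M$ is doubly transitive on $\Gamma_*$.
\end{lemma}

\begin{proof}
We first show that restriction to the line $\{x_0=0\}$ has fibers of dimension at most $9$ on $\cS$. Fix the restriction, which is a nonzero binary form. A curve in the fiber is parametrized by three binary quintics $(f_0,f_1,f_2)$. If $f_0$ has $\nu$ distinct zeros, then it depends on $\nu+1$ parameters. These zeros must map to a given finite subset of the line. For each of the finitely many assignments, this imposes $\nu$ independent linear conditions on $(f_1,f_2)$. Dividing by $GL_2$ leaves at most $(\nu+1)+(12-\nu)-4=9$ parameters.

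Distinct members of $\Gamma_*$ span distinct planes. So consider the triples $(\Pi,\Pi',F)$, where $\Pi\ne\Pi'$ are planes and $F\in V$ restricts to an irreducible six-nodal quintic on each of them. We must show that only one component of this variety dominates $V$.

Pairs of planes meeting in a line have $10$ parameters, and the quintics containing both planes form a space of dimension $90$. The corresponding triples have dimension at most $10+(15+9)+90=124$.

Pairs of planes meeting in a point $x$ have $12$ parameters. Any two forms on the planes that agree at $x$ extend to $\PP^4$, and the extensions form an affine space of dimension $85$. The triples with $F(x)=0$ have dimension at most $12+(14+14)+85=125$.

So a dominant component must meet the set where $F(x)\ne0$. For fixed planes, the pairs of restrictions in this set form the product of $\CC^*$ with two open subsets of $\PP(\cS)$. This product is irreducible, and the pairs of planes form one orbit of $GL_5$. Hence the set is irreducible.
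\end{proof}

\begin{prop}\label{planetransposition}
There is a $\sigma_*\in M$ that acts as a transposition on $\Gamma_*$ and acts trivially on $\Gamma_1$ and $\Gamma_2$.
\end{prop}

\begin{proof}
We work on the open subset of $I_*$ where $F$ does not vanish on the plane $\Pi$ of the curve. Take $\Pi=\{x_3=x_4=0\}$ and write
\[
F\equiv f+x_3G_1+x_4G_2\pmod{(x_3,x_4)^2},
\]
where $f\in\cS$ and $G_1,G_2$ are quartics in $x_0,x_1,x_2$. Fix vectors $z_1,\dots,z_6$ representing the nodes of $f$. Nearby planes are given by $x_3=u_1$, $x_4=u_2$, where $u=(u_1,u_2)$ is a pair of linear forms. Locally $I_*$ is defined by six equations $\varphi_i(u,F)=0$, where $\varphi_i$ is the critical value near $z_i$ of the restriction of $F$ to the plane $u$, computed in an affine chart.

The derivative of $\varphi_i$ in a direction $G\in V$ is $G(z_i)$. The derivative in the direction $u$ is the $i$th coordinate of
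\[
m(u)=\big((u_1G_1+u_2G_2)(z_i)\big)_{1\le i\le 6}.
\]
As in \S2, the ramification divisor of $\pi_*$ is defined by $\det m$. The image of $d\pi_*$ consists of the $G$ with $(G(z_i))_i\in\im m$.

For fixed $f$, the six vectors $g_i=(G_1(z_i),G_2(z_i))$ are arbitrary, and $\det m$ is linear in each of them. It is nonzero when three of them are $(1,0)$ and the other three are $(0,1)$. So $\det m$ has no repeated factor, and the ramification divisor is reduced on our open set.

Let $o\in\Pi$ be a general point, defined by linear forms $l_1,l_2$. Choose $F$ with $g_i=(l_2(z_i),-l_1(z_i))$. Then $m(u)$ is the list of values of the conic $u_1l_2-u_2l_1$ at the nodes. Hence $\ker m$ is spanned by $l=(l_1,l_2)$, and $\im m$ consists of the values of the conics through $o$. Let $q_i$ be the conic with $q_i(z_i)=1$ that passes through the other five nodes. The hyperplane $\im m$ has the equation $\sum c_iy_i=0$, where $c_i=q_i(o)\ne0$.

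If our point is not isolated in its fiber under $\pi_*$, then the fiber is locally a smooth curve tangent to $l$. The function $\sum c_i\varphi_i(u,F)$ of $u$ has no linear part, so its quadratic part must vanish at $l$. Adding $x_3^2A$ to $F$, for a cubic $A$, keeps $m$ and changes this value by $\sum c_iA(z_i)l_1(z_i)^2$. So we can arrange that the point is isolated. A component of the ramification divisor through it then dominates a hypersurface $\cB_*$.

At a general point $(C,[F])$ of that component, $m$ still has corank one and the $c_i$ are still nonzero. The tangent hyperplane to $\cB_*$ has the equation $\xi=\sum c_i\ev_{z_i}$. The pairing $(Q,A)\mapsto\xi(QA)$ between quadrics and cubics has rank $6$. For an element of $\Lambda_{C'}$, where $C'$ is a line or a conic, this pairing has rank at most $h^0(\cO_{C'}(2))\le5$. That is a closed condition, so $\xi\notin\Sigma_1\cup\Sigma_2$.

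Finally, choose $\overline{\cH}_*$ to be a resolution, isomorphic over $\cH_*$, of the closure of $\cH_*$ in the space of pairs $(\Pi',[f'])$ consisting of a plane and a quintic curve in it. For $h$ over such a pair, $V_h=\{G\mid G|_{\Pi'}\in\CC f'\}$. If $\xi\in\Lambda_h$, then $\xi$ kills every multiple of every linear form vanishing on $\Pi'$. Hence $\Pi'$ contains the six nodes, and $\Pi'=\Pi$. If also $F\in V_h$, then $[f']=[f]$, and so $h=C$. Both parts of Lemma \ref{local} now apply to $\cB_*$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{plane}.} By Lemma \ref{doubly}, the conjugates of $\sigma_*$ induce every transposition of $\Gamma_*$. $\square$

\section{Relations among the curves}

\noindent{\bf Proof of Theorem \ref{product}.} We have $\dim\Sigma_d=10d+2$. Every element of $\Sigma_*$ is a functional on the quintics of some plane, so $\dim\Sigma_*\le6+21=27$. Order the types as
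\[
1,\ 2,\ *,\ 3,\ 4,\ \dots,\ 11 .
\]
By Propositions \ref{transposition} and \ref{planetransposition}, each $\sigma_\tau$ is a transposition on $\Gamma_\tau$ and is trivial on the curves of all earlier types.

Let $M_\tau$ be the normal subgroup of $M$ that fixes all curves of earlier types. By Theorems \ref{smooth} and \ref{plane}, the image of $M_\tau$ in $S_{n_\tau}$ is normal. It contains a transposition, so it is $S_{n_\tau}$. These images are the successive quotients of a filtration of $M$. Hence $|M|=\prod_\tau n_\tau!$, and $M$ is the whole product. $\square$

\medskip
\noindent{\bf Proof of Corollary \ref{disjoint}.} Fix degrees $d,d'\le11$. By Theorem \ref{product}, the pairs of distinct curves of these degrees form an irreducible cover of $U$. The pairs that meet form a closed subset, so it is enough to find one disjoint pair.

Take curves $C\subset S=\{Q=K=0\}$ and $C'\subset S'=\{B=A=0\}$ of degrees $d$ and $d'$ as in \S3. Move $C'\subset S'$ by a general element of $GL_5$, and put
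\[
F=\alpha QA+\beta KB
\]
with general scalars $\alpha,\beta$. Then $C\cap S'$ and $C'\cap S$ are empty. The translates of a nonzero form span all forms of its degree. So the linear form $\lambda$ of $C$ is nonzero at $(\alpha A,\beta B)$, and the linear form of $C'$ is nonzero at $(\beta K,\alpha Q)$. By Lemma \ref{restrict}, the maps $\pi_d$ and $\pi_{d'}$ are \'etale at $(C,[F])$ and $(C',[F])$. Both curves therefore deform to every nearby quintic, where they are still disjoint. $\square$

\medskip
\noindent{\bf Proof of Corollary \ref{griffiths}.} The cycle $\sum_{C\in\Gamma_d}C$ is the restriction of a cycle on the universal quintic. The latter is a projective bundle over $\PP^4$, so this restriction is rationally equivalent to a multiple of $h$. This proves one direction.

For the other, recall that on a very general quintic the Abel--Jacobi map $\operatorname{AJ}$ vanishes on algebraically trivial cycles \cite{Gr69}. Let $\mathcal{R}\subset\bigoplus_d\QQ^{\Gamma_d}$ be the span of the vectors $(a_C)$ whose cycle has torsion Abel--Jacobi image. There are only countably many cycles to consider. So a normal function of this kind that is torsion at a very general point is torsion everywhere on the Galois cover of $U$. Thus $\mathcal{R}$ is invariant under $M$.

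By Theorem \ref{product}, $\bigoplus_d\QQ^{\Gamma_d}$ is the sum of its invariants and of eleven pairwise nonisomorphic irreducible representations, namely the vectors of sum zero in each $\QQ^{\Gamma_d}$. If $\mathcal{R}$ is larger than the space of invariants, it contains one of these. In that case there are $d$ and $m>0$ such that $m\operatorname{AJ}(C-C')=0$ for all $C,C'\in\Gamma_d$ on every quintic in $U$. We rule this out.

Let $(C,[F])$ be a general point of $R_d$. The dual variety of $\cB_d$ has dimension $10d+1$, whereas that of the discriminant has dimension $4$. So $X_0=\{F=0\}$ is smooth. Let $X_t$ be a family over a disc transverse to $\cB_d$. The two curves exchanged by $\sigma_d$ have the form $C_u,C_{-u}\subset X_{u^2}$. The derivative of $C_u$ at $u=0$ is a nonzero section $s\in\ker m_F=H^0(N_{C/X_0})$.

The normal function $\operatorname{AJ}(C_u-C_{-u})$ vanishes at $u=0$. Since $X_{u^2}$ is constant to first order, its derivative there is twice the infinitesimal Abel--Jacobi image of $s$. Under the identification $H^{2,1}(X_0)\cong H^1(T_{X_0})$, that image is the functional
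\[
H^1(T_{X_0})\to H^1(N_{C/X_0})\to\CC ,
\]
where the second map is Serre duality with $s$ (see \cite{Cl89}). The first map is surjective, because its composite with $V\to H^1(T_{X_0})$ is the projection of $V$ onto $\operatorname{coker}m_F=H^1(N_{C/X_0})$. So the derivative is nonzero, and the normal function is not killed by $m$. $\square$

\medskip
\noindent{\bf Proof of Corollary \ref{arith}.} The covers $\pi_\tau$ and a suitable open set $U$ are defined over $\QQ$. Let $L$ be a number field. The Galois group of the curves over $L(\PP^{125})$ preserves types and contains $M$. By Theorem \ref{product} it equals $M$. Hilbert's irreducibility theorem gives a Zariski dense set of points of $U(L)$ at which the specialization has the same Galois group. $\square$

\begin{thebibliography}{GL80}

\bibitem[BF16]{BF16} E. Ballico and C. Fontanari, \emph{Finiteness of rational curves of degree 12 on a general quintic threefold}, arXiv:1607.07994.

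\bibitem[Bo15]{Bo15} F. Bouyer, \emph{On the monodromy and Galois group of conics lying on Heisenberg invariant quartic K3 surfaces}, arXiv:1511.01299.

\bibitem[CC02]{CC02} L. Chiantini and C. Ciliberto, \emph{Weakly defective varieties}, Trans. Amer. Math. Soc. 354 (2002), 151--178.

\bibitem[Cl83]{Cl83} H. Clemens, \emph{Homological equivalence, modulo algebraic equivalence, is not finitely generated}, Publ. Math. IH\'ES 58 (1983), 19--38.

\bibitem[Cl87]{Cl87} H. Clemens, \emph{Curves on higher-dimensional complex projective manifolds}, Proc. Int. Congr. Math. (Berkeley, 1986), vol. 1, 634--640.

\bibitem[Cl89]{Cl89} H. Clemens, \emph{The infinitesimal Abel--Jacobi mapping and moving the $\cO(2)+\cO(-4)$ curve}, Duke Math. J. 59 (1989), 233--240.

\bibitem[Co05]{Co05} E. Cotterill, \emph{Rational curves of degree 10 on a general quintic threefold}, Comm. Algebra 33 (2005), 1833--1872.

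\bibitem[Co12]{Co12} E. Cotterill, \emph{Rational curves of degree 11 on a general quintic threefold}, Q. J. Math. 63 (2012), 539--568; numbering as in arXiv:0711.2758.

\bibitem[ES95]{ES95} G. Ellingsrud and S. A. Str{\o}mme, \emph{The number of twisted cubic curves on the general quintic threefold}, Math. Scand. 76 (1995), 5--34.

\bibitem[FH79]{FH79} W. Fulton and J. Hansen, \emph{A connectedness theorem for projective varieties, with applications to intersections and singularities of mappings}, Ann. of Math. 110 (1979), 159--166.

\bibitem[FL81]{FL81} W. Fulton and R. Lazarsfeld, \emph{Connectivity and its applications in algebraic geometry}, Lecture Notes in Math. 862, Springer, 1981, 26--92.

\bibitem[GL80]{GL80} T. Gaffney and R. Lazarsfeld, \emph{On the ramification of branched coverings of $\PP^n$}, Invent. Math. 59 (1980), 53--58.

\bibitem[Gr69]{Gr69} P. Griffiths, \emph{On the periods of certain rational integrals I, II}, Ann. of Math. 90 (1969), 460--541.

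\bibitem[Ha79]{Ha79} J. Harris, \emph{Galois groups of enumerative problems}, Duke Math. J. 46 (1979), 685--724.

\bibitem[HK22]{HK22} S. Hashimoto and B. Kadets, \emph{38406501359372282063949 and all that: monodromy of Fano problems}, Int. Math. Res. Not. (2022), 3349--3370.

\bibitem[Hi85]{Hi85} A. Hirschowitz, \emph{La m\'ethode d'Horace pour l'interpolation \`a plusieurs variables}, Manuscripta Math. 50 (1985), 337--388.

\bibitem[JK96]{JK96} T. Johnsen and S. L. Kleiman, \emph{Rational curves of degree at most 9 on a general quintic threefold}, Comm. Algebra 24 (1996), 2721--2753.

\bibitem[JK97]{JK97} T. Johnsen and S. L. Kleiman, \emph{Toward Clemens' conjecture in degrees between 10 and 24}, Serdica Math. J. 23 (1997), 131--142.

\bibitem[Ka86]{Ka86} S. Katz, \emph{On the finiteness of rational curves on quintic threefolds}, Compositio Math. 60 (1986), 151--162.

\bibitem[Kn02]{Kn02} A. L. Knutsen, \emph{Smooth curves on projective K3 surfaces}, Math. Scand. 90 (2002), 215--231.

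\bibitem[Ni95]{Ni95} P. G. J. Nijsse, \emph{Clemens' conjecture for octic and nonic curves}, Indag. Math. 6 (1995), 213--221.

\bibitem[Og94]{Og94} K. Oguiso, \emph{Two remarks on Calabi--Yau Moishezon threefolds}, J. Reine Angew. Math. 452 (1994), 153--161.

\bibitem[PT25]{PT25} E. Pichon-Pharabod and S. Telen, \emph{Certified monodromy groups for families of hypersurfaces}, arXiv:2509.06785.

\bibitem[Ra07]{Ra07} Z. Ran, \emph{Normal bundles of rational curves in projective spaces}, Asian J. Math. 11 (2007), 567--608.

\bibitem[Sa80]{Sa80} G. Sacchiero, \emph{Fibrati normali di curve razionali dello spazio proiettivo}, Ann. Univ. Ferrara 26 (1980), 33--40.

\bibitem[SD74]{SD74} B. Saint-Donat, \emph{Projective models of K3 surfaces}, Amer. J. Math. 96 (1974), 602--639.

\bibitem[SY21]{SY21} F. Sottile and T. Yahl, \emph{Galois groups in enumerative geometry and applications}, arXiv:2108.07905.

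\bibitem[Va95]{Va95} I. Vainsencher, \emph{Enumeration of $n$-fold tangent hyperplanes to a surface}, J. Algebraic Geom. 4 (1995), 503--526.

\bibitem[Wa12]{Wa12} J. Walcher, \emph{On the arithmetic of D-brane superpotentials. Lines and conics on the mirror quintic}, arXiv:1201.6427.

\end{thebibliography}

\end{document}
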